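\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide,amsthm,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Rough Breuer-Major theorem under finite variance]{Rough Breuer-Major theorem and diffusion approximation under finite variance}
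\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterated integrals and iterated sums of a nonlinear function $f$ of a stationary Gaussian process are studied. We show that the hypotheses of the Breuer-Major theorem alone imply convergence to a Brownian rough path in $p$-variation for every $p>2$. Thus $f$ only has to be square integrable, and the differentiability and additional moments required so far are unnecessary. The main estimate is a L\'epingle-type inequality for both levels of the rough path. Its constant does not depend on any dimension, so both the Gaussian input and the values of $f$ may be infinite-dimensional. As an application, we obtain the diffusion approximation for ordinary differential equations driven by such noise, with no mixing condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)$ be a stationary standard Gaussian sequence with correlation function $\rho$, and let $\gamma$ be the standard Gaussian measure. A classical theorem of Breuer and Major \cite{BM83} says that if
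\begin{equation}\label{eq:BM}
f\in L^2(\gamma)\ \text{ has Hermite rank at least } m\geq1\qquad\text{and}\qquad \sum_k|\rho(k)|^m<\infty,
\end{equation}
then the finite-dimensional distributions of $N^{-1/2}\sum_{k\leq Nt}f(X_k)$ converge to those of a Brownian motion. The sequence need not be strongly mixing, and its spectral measure may be singular.

\bigskip

The theorem has been strengthened in several steps. Vector-valued inputs are treated in \cite{Arc94}. Convergence in path space is proved in \cite{NN20}, and in continuous time in \cite{CNN20}, when $f\in L^r(\gamma)$ for some $r>2$. The extra moment is removed in \cite{MPZ26} under a prediction-theoretic condition, and without this condition in \cite{MZ26} and \cite{BH26}.

\bigskip

Convergence of the paths does not, however, determine the behaviour of an equation such as
\begin{equation}\label{eq:ODE}
\dot y^N_t=\sqrt N\,F(y^N_t,X_{Nt}),\qquad y_0^N=y_0\in\R^e .
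\end{equation}
For mixing noise, the diffusion limit of \eqref{eq:ODE} goes back to Khasminskii \cite{Kha66}. In the absence of mixing, one can use rough path theory, but then the iterated integrals of the noise have to be controlled as well. This is done in \cite{GL20} for functions of the fractional Ornstein-Uhlenbeck process, under additional assumptions on their moments and Hermite expansions. The closest result to ours is the rough Breuer-Major theorem of Elad Altman, Klose, and Perkowski \cite{AKP26}. It holds in discrete time and finite dimension under the summability condition in \eqref{eq:BM}, but it requires Malliavin regularity of the type $f\in\mathbb D^{m,4}$. This excludes indicator functions and all functions without a fourth moment. The question of weakening these assumptions is raised in \cite[Section 1.1]{MPZ26}. In the present article, we show that nothing beyond \eqref{eq:BM} is needed.

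\subsection{Main results}

Theorem \ref{thm:var} bounds the $p$-variation of $\int f(X_u)\,\d u$ and the $p/2$-variation of its iterated integral in terms of the $L^2$-norm of $f$. It is a counterpart of the martingale inequalities of \cite{Lep76} and \cite{CF19}. From it we deduce Theorem \ref{thm:main}, the rough invariance principle under finite variance. Corollary \ref{cor:discrete} is its version for iterated sums and answers the question above. Corollary \ref{cor:ODE} gives the diffusion limit of \eqref{eq:ODE}, where $F$ need not have a product form and is only square integrable in the fast variable.

\subsection{Proof method and failure of moment criteria}

Gebelein's inequality controls $\E f(X_u)g(X_v)$ by the $L^2$-norms of $f$ and $g$. The variance of an iterated integral involves four points, and for four points there is no such bound.

\begin{counterexample}
Let $f_0(x)=\mathrm e^{x^2/4}/(1+x^2)$ and let $f$ be $f_0$ minus its Hermite terms of order less than $m$. Then $f\in L^2(\gamma)$, but $\E f(X_1)^2f(X_2)^2=\infty$ whenever $0<|\rho(1)|<1$. Indeed, on the strip $|y-x\operatorname{sgn}\rho(1)|\leq1$, the integrand multiplied by the Gaussian density grows like
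\[\exp\Big(\frac{|\rho(1)|}{1+|\rho(1)|}\,x^2+O(|x|)\Big).\]
\end{counterexample}

So the iterated sums need not be square integrable. Moreover, this $f$ lies in no $L^r(\gamma)$ with $r>2$, and Kolmogorov-type criteria cannot be applied to it.

We use an idea of \v Coupek and Ondrej\'at \cite{CO21}, who met the limits of Gebelein's inequality in their study of Besov-Orlicz regularity in higher Wiener chaoses. They expand a product of multiple integrals into cancellations of tensors, bound each cancellation by Hilbert-Schmidt norms, and sum the resulting estimates over dyadic scales. Here, their tensor inequality gives a dimension-free multi-point estimate (Lemma \ref{lem:multi}). On an interval of length $n$, we apply it to $f$ truncated at height $\sqrt n$, and obtain a bound that involves only $\|f\|_2$ (Proposition \ref{prop:bilinear}). What the truncation removes has small total variation on the relevant scale, and therefore it can be integrated against the whole path.

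Several other ingredients are borrowed. Scalar and finite-dimensional forms of Lemma \ref{lem:multi} are in \cite{Taq77,Sou01,BS13}, and the ordering of vertices in Lemma \ref{lem:graph} comes from \cite{BM83}. Truncation adapted to the level of a chaining is the device of \cite{Oss87}. Treating \eqref{eq:ODE} through a rough path with values in a space of vector fields follows \cite{KM17}. Convergence of the first level in the uniform topology, for scalar $f$, is the result of \cite{MZ26,BH26}; it is not used below.

\subsection{Organisation of the article}

Section \ref{sec:prelim} recalls the facts that we need about Wiener chaos and rough paths. The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:examples}. Section \ref{sec:tensor} contains the tensor estimates. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries: Wiener chaos and rough paths}\label{sec:prelim}

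All Hilbert spaces are real and separable, tensor products carry the Hilbert norm, and $|\cdot|$ denotes the norm of a vector or tensor. Let $H$, $E$, $K$ be Hilbert spaces, let $W$ be an $H$-isonormal process, and let $W_d$ be the multiple integral of order $d$; see \cite{NP12}.

Fix an orthonormal basis $(e_i)$ of $E$ and let $\gamma$ be the standard Gaussian product measure on $\R^{\dim E}$. We write $\|\cdot\|_r$ for $L^r$-norms and $J_d$ for the projection of $L^2(\gamma;K)$ onto the $d$th chaos. We say that $f$ has \emph{rank at least $m$} if $J_df=0$ for all $d<m$. If $T:E\to H$ is a linear isometry, then $X=(W(Te_i))_i$ has law $\gamma$ and
\begin{equation}\label{eq:kernel}
(J_df)(X)=W_d(T^{\otimes d}A_d),\qquad \|J_df\|_2^2=d!\,|A_d|^2,
\end{equation}
where $A_d\in E^{\otimes d}\otimes K$ is symmetric in its first $d$ slots and does not depend on $T$. Hypercontractivity gives, for $q\geq2$ and $1/r+1/q=1$,
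\begin{equation}\label{eq:hyper}
\|J_df\|_q\leq(q-1)^{d/2}\|J_df\|_2,\qquad \|J_df\|_2\leq(q-1)^{d/2}\|f\|_r .
\end{equation}
The first inequality passes from scalar to $K$-valued functions by Minkowski's inequality, and the second follows from it by duality.

For a function $x=(x_{s,t})_{0\leq s\leq t\leq N}$ with values in a Hilbert space, put
\[\|x\|_{p;N}=\sup_{\mathcal P}\Big(\sum_{[s,t]\in\mathcal P}|x_{s,t}|^p\Big)^{1/p},\]
where $\mathcal P$ runs over the finite partitions of $[0,N]$. The \emph{lift} of an absolutely continuous path $x:[0,1]\to K$ is the pair $(x_t-x_s,\iint_{s<u<v<t}\d x_u\otimes\d x_v)$. For $2<p<3$, the space $\mathscr G^p(K)$ of geometric rough paths is the closure of the set of lifts in the norm $\|\cdot\|_{p;1}+\|\cdot\|_{p/2;1}$. It is a Polish space, and its Borel $\sigma$-algebra is generated by evaluations.

Let $\Gamma\in K\otimes K$ be such that $\Sigma=\Gamma+\Gamma^\top$ is non-negative and of trace class, and let $B$ be a $K$-valued Brownian motion with covariance $\Sigma$. The \emph{Brownian rough path with characteristic $\Gamma$} is $\mathbf B=(B,\mathbb B)$, where
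\[B_{s,t}=B_t-B_s,\qquad \mathbb B_{s,t}=\int_s^tB_{s,u}\otimes\d B_u+(t-s)\Gamma,\]
and the integral is an It\^o integral.

The following form of Lyons' continuity theorem is used only for Corollary \ref{cor:ODE}; see \cite[Theorem 5.3]{LCL07} and \cite[Chapters 8 and 9]{FH20}.

\begin{theorem}\label{thm:Lyons}
Let $2<p<3$ and $y_0\in\R^e$. Let $\mathcal V:\R^e\to\mathcal L(K,\R^e)$ be bounded with two bounded derivatives, the second of them Lipschitz. Then the map that sends the lift of $x$ to the solution of $\d y=\mathcal V(y)\,\d x$ started at $y_0$ extends to a continuous map $\Phi:\mathscr G^p(K)\to C([0,1];\R^e)$. If $\dim K<\infty$ and $\mathcal V\in C^3_b$, then $\Phi(\mathbf B)$ solves the It\^o equation
\begin{equation}\label{eq:SDE}
\d y=\mathcal V(y)\,\d B+\mathcal V^{(2)}(y)\Gamma\,\d t,\qquad\text{where}\quad \mathcal V^{(2)}(y)(z\otimes z')=D[\mathcal V(\cdot)z'](y)\,\mathcal V(y)z .
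\end{equation}
\end{theorem}

The Hilbert norm on $K\otimes K$ is sufficient here. Every bilinear form that acts on the second level factors through $\R^e$, so it is a finite sum of products of bounded functionals.

\section{Main results: Rough invariance principle}\label{sec:main}

Let $T_t:E\to H$, $t\geq0$, be a strongly measurable family of linear isometries. Let $X_t=(W(T_te_i))_i$, taken in a jointly measurable version. The correlations of $X$ are described by the operators $Q_{s,t}=T_s^*T_t$. An integer $m\geq1$ is fixed from now on.

\begin{assumption}\leavevmode
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} There is an even function $\varrho:\R\to[0,1]$ with $\varrho\in L^m(\R)$ and $\varrho(t)\to0$ as $t\to\infty$ such that $\|Q_{s,t}\|\leq\varrho(t-s)$ for all $s,t\geq0$.
\item\label{X2} $Q_{s+1,t+1}=Q_{s,t}$ for all $s,t\geq0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:cover}
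Both conditions hold for a stationary, mean-square continuous Gaussian process in finite dimension whose correlations lie in $L^m$, because such correlations are uniformly continuous and hence vanish at infinity. They also hold for $X_t=X_{\lceil t\rceil}$ if $(X_k)$ is a stationary sequence with $\sum_k\|Q_{0,k}\|^m<\infty$. A finite-dimensional Gaussian input with a non-standard marginal covariance is a linear image of a standard one, and this change of variables preserves the rank. So the setting of \cite{AKP26} is covered.
\end{remark}

For $f,g\in L^2(\gamma;K)$ and $I=[s,t]$, we define
\[S_{I}(f)=S_{s,t}(f)=\int_s^tf(X_u)\,\d u,\qquad \bS_I(f,g)=\bS_{s,t}(f,g)=\iint_{s<u<v<t}f(X_u)\otimes g(X_v)\,\d u\,\d v .\]

\begin{theorem}\label{thm:var}
Assume \ref{X1} and let $p>2$. There is a constant $C$, depending only on $p$, $m$, and $\varrho$, such that
\[\E\|S(f)\|_{p;N}^2\leq CN\|f\|_2^2\qquad\text{and}\qquad \E\|\bS(f,g)\|_{p/2;N}\leq CN\|f\|_2\|g\|_2\]
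for all $N\geq1$ and all $f,g\in L^2(\gamma;K)$ of rank at least $m$.
\end{theorem}

To describe the limit, regard the kernels $A_d$, $A_d'$ of $f$, $g$ in \eqref{eq:kernel} as Hilbert-Schmidt operators from $K$ to $E^{\otimes d}$. Then $\E f(X_u)\otimes g(X_v)=\sum_dd!\,A_d^*Q_{u,v}^{\otimes d}A_d'$, so its trace norm satisfies
\begin{equation}\label{eq:two}
\|\E f(X_u)\otimes g(X_v)\|_{\rm tr}\leq\sum_{d\geq0}\varrho(v-u)^d\|J_df\|_2\|J_dg\|_2 .
\end{equation}
Hence, for $f$ of rank at least $m$, the integral
\[\Gamma(f)=\int_0^1\int_u^\infty\E f(X_u)\otimes f(X_v)\,\d v\,\d u\]
converges in trace norm and depends continuously on $f$. Put $\mathbf S^N(f)=(S^N,\bS^N)$, where
\[S^N_{s,t}=N^{-1/2}S_{Ns,Nt}(f),\qquad \bS^N_{s,t}=N^{-1}\bS_{Ns,Nt}(f,f),\qquad 0\leq s\leq t\leq1.\]
The inner integral in $\Gamma(f)$ is $1$-periodic in $u$ by \ref{X2}. Together with \eqref{eq:two} and $\varrho^m\in L^1$, this gives
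\begin{equation}\label{eq:mean}
\E\,\bS^N_{s,t}\to(t-s)\Gamma(f),\qquad \E\,S^N_{s,t}\otimes S^N_{s',t'}\to\big|[s,t]\cap[s',t']\big|\,\big(\Gamma(f)+\Gamma(f)^\top\big)
\end{equation}
as $N\to\infty$. In particular, $\Gamma(f)+\Gamma(f)^\top$ is non-negative. The central result of the article is the following.

\begin{theorem}\label{thm:main}
Assume \ref{X1} and \ref{X2}, and let $f\in L^2(\gamma;K)$ have rank at least $m$. Then, for every $p\in(2,3)$, $\mathbf S^N(f)$ converges in law in $\mathscr G^p(K)$, as $N\to\infty$, to the Brownian rough path with characteristic $\Gamma(f)$.
\end{theorem}

\begin{corollary}\label{cor:discrete}
Let $(X_k)$ be stationary with $\sum_k\|Q_{0,k}\|^m<\infty$, let $f\in L^2(\gamma;K)$ have rank at least $m$, and put
\[\xi_k=f(X_k),\qquad \hat S^N_{s,t}=\frac1{\sqrt N}\sum_{Ns<k\leq Nt}\xi_k,\qquad \hat\bS^N_{s,t}=\frac1N\sum_{Ns<k<l\leq Nt}\xi_k\otimes\xi_l .\]
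Let $\hat\Gamma=\sum_{k\geq1}\E\,\xi_0\otimes\xi_k$, and let $B$ be a Brownian motion with covariance $\E\,\xi_0\otimes\xi_0+\hat\Gamma+\hat\Gamma^\top$. Then
\[\big(\hat S^N_{0,t},\hat\bS^N_{0,t}\big)_{t\in[0,1]}\longrightarrow\Big(B_t,\int_0^tB_u\otimes\d B_u+t\hat\Gamma\Big)_{t\in[0,1]}\]
in law in the Skorokhod space, and $\sup_{N\geq1}\E\big[\|\hat S^N\|_{p;1}^2+\|\hat\bS^N\|_{p/2;1}\big]<\infty$ for every $p>2$.
\end{corollary}

By interpolation, the two assertions together give convergence in the Skorokhod-type $p$-variation topology of c\`adl\`ag rough paths for every $p>2$.

\begin{corollary}\label{cor:ODE}
Assume \ref{X1} and \ref{X2}. Let $K$ be a Hilbert space that is continuously embedded in $C^3_b(\R^e;\R^e)$, for example the Sobolev space $H^s(\R^e;\R^e)$ with $s>3+e/2$. Suppose that $x\mapsto F(\cdot,x)$ belongs to $L^2(\gamma;K)$ and has rank at least $m$. Then the solution of \eqref{eq:ODE} converges in law in $C([0,1];\R^e)$ to the diffusion started at $y_0$ with generator
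\[\mathscr L\varphi(y)=\int_0^1\int_u^\infty\E\Big[F(y,X_u)\cdot\nabla_y\big(F(y,X_v)\cdot\nabla\varphi(y)\big)\Big]\,\d v\,\d u .\]
\end{corollary}

\begin{remark}
Neither the moment assumption nor the range of $p$ can be improved, already for independent $\xi_k$. Finite variance is then necessary for the central limit theorem with normalization $\sqrt N$, and a non-degenerate Brownian motion has infinite $2$-variation. Nor can the variation norm be replaced by a H\"older norm. Tightness in $C^\alpha$ forces tightness of $N^{\alpha-1/2}\max_{k\leq N}|\xi_k|$, and hence a moment of order greater than two. The long-memory regime, in which \ref{X1} fails, is not considered here.
\end{remark}

\section{Examples: Fractional noise and noise in a higher chaos}\label{sec:examples}

\subsection{Fractional Ornstein-Uhlenbeck process}
Let $X$ be the stationary fractional Ornstein-Uhlenbeck process with Hurst parameter $h\in(0,1)$ and unit variance. Its correlation is $O(|t|^{2h-2})$ by \cite{CKM03}, so \ref{X1} holds if $m(2-2h)>1$.

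\begin{corollary}
Let $m(2-2h)>1$, let $f^1,\dots,f^k\in L^2(\gamma)$ have rank at least $m$, and let $\mathcal V_1,\dots,\mathcal V_k\in C_b^3(\R^e;\R^e)$. Then the solution of
\[\dot y_t=\sqrt N\sum_{i=1}^k f^i(X_{Nt})\,\mathcal V_i(y_t)\]
with a fixed initial value converges in law to the diffusion with generator
\[\sum_{i,j}\Gamma^{ij}(\mathcal V_i\cdot\nabla)(\mathcal V_j\cdot\nabla),\qquad\Gamma^{ij}=\int_0^\infty\E f^i(X_0)f^j(X_v)\,\d v .\]
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:ODE} with $K$ the linear span of $\mathcal V_1,\dots,\mathcal V_k$.
\end{proof}

For instance, all centred even functions in $L^2(\gamma)$ are allowed when $h<3/4$. These include the discontinuous function $\one_{\{|x|>1\}}-\mathbb P(|X_0|>1)$.

\subsection{Noise in a higher Wiener chaos}
Let $Y_t=W_n(T_t^{\otimes n}A)$ with $A\in E^{\otimes n}$, and let $\varphi$ be a Borel function such that $\varphi(Y_0)$ is centred and square integrable. Then $\varphi(Y_t)=f(X_t)$, where $f$ has rank at least one and in general depends on infinitely many coordinates. If $n$ is even, then $f$ is even and has rank at least two. So our results apply to $\varphi(Y_t)$ under \ref{X2} if \ref{X1} holds with $m=1$, and for even $n$ it suffices that it holds with $m=2$.

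\section{Tensor calculus: Multi-point estimates}\label{sec:tensor}

Only \ref{X1} is assumed in this section.

\begin{notation}
We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$. In this section and in Section \ref{sec:proofvar}, $C$ depends only on $m$, $\varrho$, and $p$. In particular, it does not depend on $H$, $E$, or $K$. All intervals of integration are contained in $[0,\infty)$.
\end{notation}

\subsection{Cancellations}
Let $A_a\in H^{\otimes d_a}$, $a=1,\dots,\ell$. A set $V$ of disjoint pairs of slots is \emph{admissible} if no pair lies within one tensor, and \emph{complete} if it also covers all slots. The cancellation $R^V(A_1,\dots,A_\ell)$ is the multilinear map that takes the inner product along each pair of $V$. We use the following two facts from \cite[Lemma 5.4 and Theorem 5.9]{CO21}; the second is also in \cite[Theorem 7.33]{Jan97}:
\begin{equation}\label{eq:CO}
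|R^V(A_1,\dots,A_\ell)|\leq\prod_{a=1}^\ell|A_a|,\qquad \E\prod_{a=1}^\ell W_{d_a}(A_a)=\sum_{V\text{ complete}}R^V(A_1,\dots,A_\ell).
\end{equation}
Take $A_a=h^{\otimes d_a}$ with $|h|=1$ in the second formula and apply H\"older's inequality and \eqref{eq:hyper}. For $\ell\leq4$, this gives
\begin{equation}\label{eq:count}
\#\{V\text{ complete}\}\leq\prod_{a=1}^\ell3^{d_a/2}\sqrt{d_a!}.
\end{equation}
A complete $V$ defines a loopless multigraph $G(V)$ on $\{1,\dots,\ell\}$, with one edge for each pair. Its degrees are $d_1,\dots,d_\ell$. Products over the edges of a multigraph are taken with multiplicity.

Now let $\chi_a$ be functions with values in $K^{\otimes j_a}$, $j_a\geq0$, and let $\Lambda$ be a complete cancellation of tensors of orders $j_1,\dots,j_\ell$ over $K$. If all $j_a$ vanish, $\Lambda$ is the ordinary product.

\begin{lemma}\label{lem:diagram}
For $\chi_a\in L^2(\gamma;K^{\otimes j_a})$ and $u\in[0,\infty)^\ell$, we have
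\[\E\Lambda\big((J_{d_1}\chi_1)(X_{u_1}),\dots,(J_{d_\ell}\chi_\ell)(X_{u_\ell})\big)=\sum_{V\text{ complete}}c_V(u),\]
where
\[|c_V(u)|\leq\prod_{a=1}^\ell\frac{\|J_{d_a}\chi_a\|_2}{\sqrt{d_a!}}\prod_{\{a,b\}\in G(V)}\varrho(u_a-u_b).\]
\end{lemma}

\begin{proof}
Let $A_a$ be the kernel of $J_{d_a}\chi_a$. By \eqref{eq:CO} and multilinearity, the identity holds with $c_V(u)$ equal to the cancellation of the tensors $T_{u_a}^{\otimes d_a}A_a$ along $V$ in the $H$-slots and along $\Lambda$ in the $K$-slots. A pair of $V$ that joins $a$ to $b$ contributes $\langle T_{u_a}x,T_{u_b}y\rangle=\langle x,Q_{u_a,u_b}y\rangle$. Absorb $Q_{u_a,u_b}$ into the corresponding slot of $A_b$. This multiplies the norm of that tensor by at most $\varrho(u_a-u_b)$. When this has been done for all pairs, $c_V(u)$ is a complete cancellation over $E\oplus K$. The first inequality in \eqref{eq:CO} and \eqref{eq:kernel} then give the bound.
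\end{proof}

\subsection{Integration of diagrams}
Put $\theta(d)=1-\frac12\min\{d/m,1\}$.

\begin{lemma}\label{lem:graph}
Let $w:\R\to[0,1]$ be an even function in $L^m$, let $G$ be a loopless multigraph with degrees $d_1,\dots,d_\ell$, and let $I$ be an interval of length $n\geq1$. Then
\[\int_{I^\ell}\prod_{\{a,b\}\in G}w(u_a-u_b)\,\d u\leq(1+\|w\|_m^m)^\ell\prod_{a=1}^\ell n^{\theta(d_a)}.\]
If $\ell=4$, $G$ is connected, and all $d_a\geq m$, then the integral is $o(n^2)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $D_a=\max\{d_a,m\}$ and number the vertices so that $D_1\leq\dots\leq D_\ell$. Let $k_a\leq D_a$ be the number of edges from $a$ to later vertices. Integrate in $u_1,u_2,\dots$ in this order. By H\"older's inequality, the integration in $u_a$ contributes at most
\[n^{1-k_a/D_a}\|w\|_{D_a}^{k_a}\leq n^{1-k_a/D_a}(1+\|w\|_m^m).\]
The first claim follows because
\[\sum_a\frac{k_a}{D_a}=\sum_{\{a,b\}\in G}\frac1{\min\{D_a,D_b\}}\geq\frac12\sum_a\frac{d_a}{D_a}=\sum_a(1-\theta(d_a)).\]

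For the second claim, fix $M>0$. Since $G$ is connected, the region where $|u_a-u_b|\leq M$ for all edges has volume at most $n(6M)^3$. On the rest, one of the factors can be replaced by $w_M=w\one_{\{|\cdot|>M\}}$. The same computation then gives the bound $Cn^2\max_a\|w_M\|_{D_a}$, with $C$ depending only on $G$ and $w$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

Fix $\varepsilon=1/(24m)$ and $L\geq1$ such that $\varrho(t)\leq\varepsilon$ for $|t|>L$. Let $I^\ell_L$ be the set of $u\in I^\ell$ with $|u_a-u_b|>L$ for all $a\neq b$. Define the seminorm
\[[\chi]_n=\sum_{d\geq0}(8m)^{-d/2}\,n^{\theta(d)}\|J_d\chi\|_2 .\]
The next lemma takes the place of Gebelein's inequality.

\begin{lemma}\label{lem:multi}
Let $2\leq\ell\leq4$, let $I$ have length $n\geq1$, and let $\chi_a\in L^4(\gamma;K^{\otimes j_a})$. Then
\[\int_{I_L^\ell}\big|\E\Lambda\big(\chi_1(X_{u_1}),\dots,\chi_\ell(X_{u_\ell})\big)\big|\,\d u\lesssim\prod_{a=1}^\ell[\chi_a]_n .\]
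\end{lemma}

\begin{proof}
Both sides are continuous in each $\chi_a\in L^4$, and polynomials are dense in $L^4$. So we may assume that the chaos expansions are finite. On $I_L^\ell$, we have $\varrho(u_a-u_b)=\varepsilon w(u_a-u_b)$, where $w=\varepsilon^{-1}\varrho\one_{\{|\cdot|>L\}}$ takes values in $[0,1]$. The graph $G(V)$ has $\frac12\sum_ad_a$ edges. By Lemma \ref{lem:diagram}, Lemma \ref{lem:graph}, and \eqref{eq:count}, the chaoses of orders $d_1,\dots,d_\ell$ therefore contribute at most
\[(1+\|w\|_m^m)^\ell\prod_{a=1}^\ell(3\varepsilon)^{d_a/2}\,n^{\theta(d_a)}\|J_{d_a}\chi_a\|_2 .\]
Since $3\varepsilon=1/(8m)$, it remains to sum over $d_1,\dots,d_\ell$.
\end{proof}

\subsection{Truncated functions}
Truncation destroys the rank, but the low-order terms that it creates are small. Put $C_0=2(2m)^{m/2}$ and consider the condition
\begin{equation}\label{eq:low}
\|J_d\phi\|_2\leq C_0\,n^{-\frac{m-d}{2m}},\qquad 0\leq d<m .
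\end{equation}

\begin{definition}
A function $\phi$ is \emph{tame at scale} $n\geq1$ if $\|\phi\|_2\leq1$, $\sup|\phi|\leq\sqrt n$, and \eqref{eq:low} holds.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\|\phi\|_2\leq1$ and $\|\phi\|_1\leq\sqrt{2/n}$, then \eqref{eq:low} holds.
\item If $\phi$ is tame at scale $n$, then $[\phi]_n\lesssim\sqrt n$.
\item If $\phi$ and $\psi$ are tame at scale $n$ and $|\chi|\leq|\phi||\psi|$, then $[\chi]_n\leq2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $d=0$ is clear. For $1\leq d<m$, use \eqref{eq:hyper} with $q=2m/d$. The conjugate exponent $r$ satisfies $\|\phi\|_r\leq\|\phi\|_1^{1-d/m}\|\phi\|_2^{d/m}$.

(ii) We have $n^{\theta(d)}\|J_d\phi\|_2\leq C_0\sqrt n$ for every $d\geq0$.

(iii) We have $\|\chi\|_1\leq1$ and $|\chi|\leq n$, so the term with $d=0$ is at most $n$. For $d\geq1$, \eqref{eq:hyper} with $q=2m$ gives $\|J_d\chi\|_2\leq(2m)^{d/2}n^{1/(2m)}$. Since $\theta(d)\leq1-1/(2m)$, the $d$th term is at most $2^{-d}n$.
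\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $\phi$ and $\psi$ be tame at scale $n$, let $I$ have length $n$, and let $c:I^2\to[-1,1]$ be measurable. Then
\[\E\Big|\iint_{I^2}c(u,v)\,\phi(X_u)\otimes\psi(X_v)\,\d u\,\d v\Big|^2\lesssim n^2 .\]
In particular, $\|S_I(\phi)\|_4\lesssim\sqrt n$ and $\|\bS_I(\phi,\psi)\|_2\lesssim n$.
\end{proposition}

\begin{proof}
The part of the integral with $|u-v|\leq L$ has norm at most $L\,S_I(|\phi|^2+|\psi|^2)$. Splitting the square in the same way and using Lemmas \ref{lem:multi} and \ref{lem:tame}(iii), we get
\[\E\,S_I(|\phi|^2)^2\lesssim n\|\phi\|_4^4+\big[|\phi|^2\big]_n^2\lesssim n^2 .\]
The same holds for $\psi$.

Denote by $Y$ the part with $|u-v|>L$. In $|Y|^2$, the points $u,v$ of one factor may be close to the points of the other. We remove this difficulty by sampling. Let $\Pi$ be a Poisson process of unit intensity on $\R$, independent of $W$. Let $\mathcal A$ be its Mat\'ern thinning, that is, the set of points of $\Pi$ that have no other point of $\Pi$ within distance $L$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP17}, the $\ell$th factorial moment measure of $\mathcal A\cap I$ has density
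\[\pi_\ell(u)=\one_{I^\ell_L}(u)\exp\Big(-\Big|\bigcup_a[u_a-L,u_a+L]\Big|\Big).\]
Thus $\pi_\ell\leq1$, and $\pi_2\geq\mathrm e^{-4L}$ on $I_L^2$. Writing $\E_\Pi$ for the average over $\Pi$, we have
\[Y=\E_\Pi\sum_{\substack{u,v\in\mathcal A\cap I\\u\neq v}}\frac{c(u,v)}{\pi_2(u,v)}\,\phi(X_u)\otimes\psi(X_v).\]
Jensen's inequality now gives
\[\E|Y|^2\leq\mathrm e^{8L}\,\E_\Pi\sum_{u\neq v,\ u'\neq v'}\big|\E\,\langle\phi(X_u),\phi(X_{u'})\rangle\langle\psi(X_v),\psi(X_{v'})\rangle\big|,\]
where all four points run over $\mathcal A\cap I$.

Split this sum into seven parts according to which of $u,v$ coincide with which of $u',v'$. In each part there are $\ell\in\{2,3,4\}$ distinct points, and each of them occurs once or twice. A point that occurs once carries $\phi$ or $\psi$. A point that occurs twice carries $|\phi|^2$, $|\psi|^2$, or $\phi\otimes\psi$. The remaining inner products join different points, so they form a complete cancellation $\Lambda$. As $\pi_\ell\leq\one_{I_L^\ell}$, each part is bounded by the integral in Lemma \ref{lem:multi}. By Lemma \ref{lem:tame}, a single point contributes $O(\sqrt n)$ and a double point $O(n)$. Every part is therefore $O(n^2)$.

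The last assertion follows by taking $c=1$, $\psi=\phi$, and then $c=\one_{\{u<v\}}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:var}}\label{sec:proofvar}

Variation norms decrease in $p$ and increase in $N$. So we may assume that $2<p\leq4$, $N=2^\nu$ with $\nu\in\mathbb N_0$, and $\|f\|_2=\|g\|_2=1$. For $0\leq l\leq\nu$, let $\mathcal D_l$ be the family of dyadic subintervals of $[0,N]$ of length $2^l$. Intervals are treated up to their endpoints. Put $f_{-1}=0$ and
\[f_l=f\one_{\{|f|\leq2^{l/2}\}},\qquad h_l=|f_l-f_{l-1}|,\qquad h_*=|f-f_\nu| .\]
Define $g_l$ in the same way.

\medskip\noindent\emph{Step 1: a dominating random variable.}
We have $\|f-f_l\|_1\leq2^{-l/2}$ and $\|h_l\|_1\leq2^{(1-l)/2}$. Moreover, $J_df_l=-J_d(f-f_l)$ for $d<m$. By Lemma \ref{lem:tame}(i), $f_l$ and $h_l$ are tame at scale $2^l$, and $h_*$ satisfies \eqref{eq:low} with $n=N$. Put
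\[\Xi_l(\phi)=\Big(\sum_{I\in\mathcal D_l}|S_I(\phi)|^p\Big)^{1/p},\qquad Z(f)=2\sum_{l=0}^\nu\big(\Xi_l(f_l)+\Xi_l(h_l)\big)+S_{0,N}(h_*).\]
Since $2<p\leq4$, Proposition \ref{prop:bilinear} gives
\[\|\Xi_l(f_l)\|_2+\|\Xi_l(h_l)\|_2\lesssim(N2^{-l})^{1/p}2^{l/2}.\]
The sum of these bounds over $l\leq\nu$ is $O(\sqrt N)$ because $p>2$. By \eqref{eq:two}, H\"older's inequality, and \eqref{eq:low},
\[\E\,S_{0,N}(h_*)^2\lesssim\sum_{d<m}N^{2-d/m}\|J_dh_*\|_2^2+N\sum_{d\geq m}\|J_dh_*\|_2^2\lesssim N .\]
Hence
\begin{equation}\label{eq:Z}
\E Z(f)^2\lesssim N .
\end{equation}

\medskip\noindent\emph{Step 2: the first level.}
Let $U\subseteq[0,N]$ be an interval. Let $U_l$ be the union of the intervals of $\mathcal D_l$ contained in $U$, and let $U_{\nu+1}=\emptyset$. The set $U_l\setminus U_{l+1}$ consists of at most two intervals of $\mathcal D_l$; call their family $\mathcal I_l(U)$. The set $U\setminus U_l$ meets at most two intervals of $\mathcal D_l$. Summation by parts gives $f(X_u)\one_U(u)=b_U^f(u)+r_U^f(u)$, where
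\begin{align*}
b_U^f(u)&=\sum_{l=0}^\nu\sum_{I\in\mathcal I_l(U)}f_l(X_u)\one_I(u),\\
r_U^f(u)&=\sum_{l=0}^\nu(f_l-f_{l-1})(X_u)\one_{U\setminus U_l}(u)+(f-f_\nu)(X_u)\one_U(u).
\end{align*}
Put
\[\alpha_U(f)=\sum_{l=0}^\nu\sum_{I\in\mathcal I_l(U)}|S_I(f_l)|,\qquad \beta_U(f)=\int_U|r_U^f(u)|\,\d u,\qquad \omega_U(f)=\sup_{U'\subseteq U}|S_{U'}(f)|,\]
where $U'$ runs over intervals.

Now let $U$ run over a partition $\mathcal P$ of $[0,N]$. A dyadic interval is contained in at most one $U$. Hence the $l$th term of $\alpha_U(f)$ has $\ell^p(\mathcal P)$-norm at most $2\Xi_l(f_l)$. Since $h_l\geq0$, we also have
\[\sum_{U\in\mathcal P}\Big(\int_{U\setminus U_l}h_l(X_u)\,\d u\Big)^p\leq2^{p-1}\sum_{I\in\mathcal D_l}\sum_{U\in\mathcal P}S_{U\cap I}(h_l)^p\leq2^{p-1}\Xi_l(h_l)^p .\]
Finally, $\sum_US_U(h_*)=S_{0,N}(h_*)$. Minkowski's inequality yields
\begin{equation}\label{eq:alphabeta}
\|\alpha_U(f)+\beta_U(f)\|_{\ell^p(\mathcal P)}\leq Z(f).
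\end{equation}
As $|S_U(f)|\leq\alpha_U(f)+\beta_U(f)$, it follows that $\|S(f)\|_{p;N}\leq Z(f)$. With \eqref{eq:Z}, this proves the first inequality of the theorem. Choosing one subinterval in each $U$, we also get
\begin{equation}\label{eq:omega}
\|\omega_U(f)\|_{\ell^p(\mathcal P)}\leq\|S(f)\|_{p;N}\leq Z(f).
\end{equation}

\medskip\noindent\emph{Step 3: the second level.}
For $u,v\in U$, write
\[f(X_u)\otimes g(X_v)=b_U^f(u)\otimes b_U^g(v)+r_U^f(u)\otimes g(X_v)+f(X_u)\otimes r_U^g(v)-r_U^f(u)\otimes r_U^g(v),\]
and integrate over $u<v$. The intervals in $\bigcup_l\mathcal I_l(U)$ are disjoint. So in the first term, two different intervals give a tensor product of two single integrals, and one interval $I\in\mathcal I_l(U)$ gives $\bS_I(f_l,g_l)$. In the second term we integrate first in $v$, and in the third term first in $u$. This gives
\begin{align*}
|\bS_U(f,g)|\leq{}&\sum_{l=0}^\nu\sum_{I\in\mathcal I_l(U)}|\bS_I(f_l,g_l)|+\alpha_U(f)\alpha_U(g)\\
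&+\beta_U(f)\omega_U(g)+\omega_U(f)\beta_U(g)+\beta_U(f)\beta_U(g).
\end{align*}
Take the $\ell^{p/2}(\mathcal P)$-norm and use \eqref{eq:alphabeta}, \eqref{eq:omega}, and the Cauchy-Schwarz inequality. We obtain
\[\|\bS(f,g)\|_{p/2;N}\leq2\sum_{l=0}^\nu\Big(\sum_{I\in\mathcal D_l}|\bS_I(f_l,g_l)|^{p/2}\Big)^{2/p}+4Z(f)Z(g).\]
Since $1<p/2\leq2$, Proposition \ref{prop:bilinear} shows that the $l$th summand has expectation $\lesssim(N2^{-l})^{2/p}2^l$. The sum of these bounds is $O(N)$, and $\E Z(f)Z(g)\lesssim N$ by \eqref{eq:Z}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

In Steps 1 and 2, we assume that $K$ is finite-dimensional and that $f$ has a finite chaos expansion. Constants in these two steps may depend on $f$.

\medskip\noindent\emph{Step 1: finite-dimensional distributions.}
For $u\in[0,\infty)^4$, let $\kappa(u)$ be the largest absolute value of a joint cumulant of four variables, the $a$th of which is a coordinate of some $(J_{d_a}f)(X_{u_a})$. These variables are centred. Hence the cumulant is the sum of those terms $c_V(u)$ in Lemma \ref{lem:diagram} for which $G(V)$ is connected. There are finitely many such graphs, and all their degrees are at least $m$. Lemma \ref{lem:graph} gives
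\begin{equation}\label{eq:kappa}
\int_{I^4}\kappa\lesssim|I|^2\quad\text{for }|I|\geq1,\qquad\qquad\int_{[0,N]^4}\kappa=o(N^2).
\end{equation}

Thus each coordinate of each chaos component of $S^N_{s,t}$ has a fourth cumulant that tends to zero. Their covariances converge by \eqref{eq:mean}, applied to the function $(J_df)_d$. A sequence of vectors whose coordinates lie in fixed chaoses, whose covariance matrices converge, and whose coordinates have vanishing fourth cumulants, has a Gaussian limit \cite[Theorems 5.2.7 and 6.2.3]{NP12}. It follows that the finite-dimensional distributions of $S^N$ converge to those of $B$.

Next, let $c:I^2\to[-1,1]$ be measurable and put $Y_c=\iint c(u,v)f(X_u)\otimes f(X_v)\,\d u\,\d v$. The covariance of two products of centred variables is a fourth cumulant plus two products of covariances. By \eqref{eq:two}, the latter are bounded by multiples of $\varrho(u-u')^m\varrho(v-v')^m$ and $\varrho(u-v')^m\varrho(v-u')^m$. Young's convolution inequality therefore gives
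\begin{equation}\label{eq:varc}
\E|Y_c-\E Y_c|^2\lesssim\iint_{I^2}c^2+\int_{I^4}\kappa .
\end{equation}

Let $\mathcal P$ be a partition of $[0,1]$ of mesh $\delta$, and let $t$ be one of its points. Then
\[\bS^N_{0,t}=\sum_{[a,b]\in\mathcal P,\ b\leq t}S^N_{0,a}\otimes S^N_{a,b}+\sum_{[a,b]\in\mathcal P,\ b\leq t}\bS^N_{a,b}.\]
The second sum equals $N^{-1}Y_c$, where $c$ is the indicator of a set of area at most $\delta N^2$. By \eqref{eq:mean}, \eqref{eq:kappa}, and \eqref{eq:varc}, its $L^2$-distance from $t\Gamma(f)$ has upper limit $O(\sqrt\delta)$ as $N\to\infty$. The first sum converges in law, jointly with $S^N$ and for all such $t$, to the corresponding Riemann sum for $B$. As $\delta\to0$, this Riemann sum converges in $L^2$ to $\int_0^tB_u\otimes\d B_u$. We may choose the partitions to contain any given finite set of times. Since $\bS^N_{s,t}=\bS^N_{0,t}-\bS^N_{0,s}-S^N_{0,s}\otimes S^N_{s,t}$, the finite-dimensional distributions of $\mathbf S^N(f)$ converge to those of $\mathbf B$.

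\medskip\noindent\emph{Step 2: tightness.}
By \eqref{eq:two}, $\|S_I(f)\|_2\lesssim|I|^{1/2}$ for every interval $I$. Also $\|\bS_I(f,f)\|_2\lesssim|I|$. For $|I|\geq1$, this follows from \eqref{eq:two}, \eqref{eq:kappa}, and \eqref{eq:varc}. For $|I|<1$, it follows from $f\in L^4$. All these variables lie in a fixed finite sum of chaoses, so for every $r<\infty$,
\[\|S^N_{s,t}\|_r\lesssim_r|t-s|^{1/2},\qquad\|\bS^N_{s,t}\|_r\lesssim_r|t-s|.\]
By Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH20}, the $\alpha$-H\"older norm of $S^N$ and the $2\alpha$-H\"older norm of $\bS^N$ are bounded in probability for every $\alpha<1/2$. Take $\alpha>1/p$. As $\dim K<\infty$, a set of lifts on which these norms are bounded is relatively compact in $\mathscr G^p(K)$, by the Arzel\`a-Ascoli theorem and interpolation. This proves the theorem for the present class of $f$.

\medskip\noindent\emph{Step 3: general $f$.}
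Choose functions $f^{(j)}\to f$ in $L^2(\gamma;K)$ that have rank at least $m$, finite chaos expansions, and values in finite-dimensional subspaces of $K$. We have
\[\bS(f,f)-\bS(f^{(j)},f^{(j)})=\bS(f-f^{(j)},f)+\bS(f^{(j)},f-f^{(j)}).\]
So by Theorem \ref{thm:var}, the expected $\mathscr G^p$-distance between $\mathbf S^N(f)$ and $\mathbf S^N(f^{(j)})$ is at most
\[\delta_j=C\|f-f^{(j)}\|_2\big(1+\|f\|_2+\|f^{(j)}\|_2\big),\]
uniformly in $N\geq1$. By Steps 1 and 2, $\mathbf S^N(f^{(j)})$ converges in law to the Brownian rough path $\mathbf B^{(j)}$ with characteristic $\Gamma(f^{(j)})$. As $\delta_j\to0$, the laws of $\mathbf S^N(f)$ are Cauchy in the bounded Lipschitz metric, which is complete. They converge to some law $\mu$ on $\mathscr G^p(K)$, and $\mu$ is also the limit of the laws of $\mathbf B^{(j)}$.

It remains to identify $\mu$. By \eqref{eq:two}, $\Gamma(f^{(j)})\to\Gamma(f)$ in trace norm, and so do the covariances $\Sigma_j\to\Sigma$. The Powers-St\o rmer inequality
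\[\|\Sigma_j^{1/2}-\Sigma^{1/2}\|_{\rm HS}^2\leq\|\Sigma_j-\Sigma\|_{\rm tr}\]
shows that their square roots converge in Hilbert-Schmidt norm. Realize $B^{(j)}=\Sigma_j^{1/2}\tilde B$ and $B=\Sigma^{1/2}\tilde B$ with one cylindrical Brownian motion $\tilde B$. The It\^o isometry gives $\mathbf B^{(j)}_{s,t}\to\mathbf B_{s,t}$ in $L^2$ for all $s\leq t$. Thus $\mu$ has the finite-dimensional distributions of the continuous process $\mathbf B$. Consequently, $\mathbf B\in\mathscr G^p(K)$ almost surely and its law is $\mu$. \qed

\subsection{Proof of Corollary \ref{cor:discrete}}

Put $X_t=X_{\lceil t\rceil}$. Then \ref{X1} and \ref{X2} hold with $\varrho(t)=\max\{\|Q_{0,|k|}\|:k\in\mathbb Z,\ |k-t|<1\}$, and $\Gamma(f)=\hat\Gamma+\frac12\E\,\xi_0\otimes\xi_0$. With $\tau(t)=\lfloor Nt\rfloor/N$, we have
\[\hat S^N_{s,t}=S^N_{\tau(s),\tau(t)},\qquad \hat\bS^N_{s,t}=\bS^N_{\tau(s),\tau(t)}-\frac1{2N}\sum_{Ns<k\leq Nt}\xi_k\otimes\xi_k .\]
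The time change does not increase variation norms, and the last term has expected total variation at most $\frac12\|f\|_2^2$. So the moment bound follows from Theorem \ref{thm:var}.

The Gaussian sequence is ergodic, since $\|Q_{0,k}\|\to0$. By the ergodic theorem, the last term converges almost surely, uniformly in $s\leq t$, to $\frac12(t-s)\E\,\xi_0\otimes\xi_0$. Also $\tau(t)\to t$ uniformly. The convergence now follows from Theorem \ref{thm:main}, because the limit there is continuous. \qed

\subsection{Proof of Corollary \ref{cor:ODE}}

Let $f(x)=F(\cdot,x)$ and $\mathcal V(y)z=z(y)$ for $z\in K$. Since $K$ is continuously embedded in $C^3_b$, the map $\mathcal V$ satisfies the assumptions of Theorem \ref{thm:Lyons}, and $\mathcal V^{(2)}(y)(z\otimes z')=Dz'(y)z(y)$. The function $t\mapsto f(X_t)$ is almost surely locally integrable in $K$. So \eqref{eq:ODE} has a unique absolutely continuous solution, and it equals $\Phi(\mathbf S^N(f))$. By Theorem \ref{thm:main}, it converges in law to $\Phi(\mathbf B)$.

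With the notation of Step 3 in Section \ref{sec:proofmain}, $\Phi(\mathbf B)$ is also the limit in law of $\Phi(\mathbf B^{(j)})$. Each $\mathbf B^{(j)}$ lives over a finite-dimensional subspace of $K$, so $\Phi(\mathbf B^{(j)})$ solves
\[\d y=\mathcal V(y)\Sigma_j^{1/2}\,\d\tilde B+\mathcal V^{(2)}(y)\Gamma(f^{(j)})\,\d t .\]
The coefficients of these equations are uniformly Lipschitz and converge uniformly. By the inequalities of Doob and Gronwall, the solutions converge in $L^2(\Omega;C([0,1];\R^e))$ to the solution of \eqref{eq:SDE} with $\Gamma=\Gamma(f)$. Its generator is
\[\varphi\mapsto\tfrac12\operatorname{tr}\big(\mathcal V\Sigma\mathcal V^*\nabla^2\varphi\big)+\big(\mathcal V^{(2)}\Gamma(f)\big)\cdot\nabla\varphi .\]
Inserting $\Sigma=\Gamma(f)+\Gamma(f)^\top$ and the definition of $\Gamma(f)$ gives $\mathscr L$. \qed

\end{document}
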